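\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{E}}

\begin{document}

\title{A short proof of exponential mixing by transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Luo, Tang and Zhao on exponential mixing for $\d u=\circ\d W\cdot\nabla u$ on the torus, with better rates. The discrete Poincar\'e inequality behind it is obtained, in all dimensions at once, by counting the points of a lattice line that lie in a cone. As by-products, we get a rate independent of the noise coefficients, and almost sure mixing with no regularity assumption on the noise.
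\end{abstract}

\section{Introduction}

Let $\T^d=\R^d/\Z^d$ with $d\ge2$ fixed, and let a scalar $u$ be carried by a random incompressible velocity field:
\[
\d u=\circ\d W\cdot\nabla u,\qquad
W(t,x)=\sqrt{C_d\kappa}\sum_{l\in\Z_0^d}\sum_{i=1}^{d-1}\theta_l\,\sigma_{l,i}(x)\,W_t^{l,i}.
\]
Here $C_d=d/(d-1)$, $\kappa>0$, and $\Z_0^d=\Z^d\setminus\{0\}$. The real coefficients $\theta_l$ depend only on $|l|$ and satisfy $\sum_l\theta_l^2=1$. The Fourier modes $\sigma_{l,i}$ and the Brownian motions $W^{l,i}$ are described in Section \ref{subsec: noise}. The equation is understood in its It\^o form
\begin{equation}\label{STE}
\d u=\kappa\Delta u\,\d t+\sqrt{C_d\kappa}\sum_{l,i}\theta_l\,\sigma_{l,i}\cdot\nabla u\,\d W^{l,i},
\end{equation}
which Galeati \cite{Gal20} showed to be well posed for data $u_0\in L^2(\T^d)$. We always take $u_0$ with zero mean, and measure mixing by the decay of negative Sobolev norms.

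For regular random velocities, exponential mixing has been derived from the ergodicity of the two-point motion; see \cite{BBPS22} for stochastic Navier--Stokes flows and \cite{GY21} for transport noise. Luo, Tang and Zhao \cite{LTZ24} covered every noise of the above form and found explicit rates. Their method is to study the energy spectrum of $u$ by means of a Poincar\'e inequality on $\Z_0^d$. To prove this inequality, they cut lattice planes into quadrants, cover each quadrant twice by zigzag orbits, and apply a weighted $\ell^p$ inequality on every orbit; dimensions $d\ge3$ need a further construction. They first treat smooth data and finitely many noise modes, using stochastic flows, and then pass to the limit by pathwise uniqueness.

Rowan \cite{Row25} later proved a weighted lattice inequality by telescoping along lines from one annulus to the next, and Luo and Tang \cite{LT26} refined it. For rough noises their inequalities gain a power of the frequency, which leads to anomalous regularization. We do not seek such a gain. Our aim is to reach the mixing theorem of \cite{LTZ24}, including its constants, as directly as possible.

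To state the results, write $\|\theta\|_{h^{-1}}^2=\sum_l\theta_l^2|l|^{-2}$ and
\begin{equation}\label{def: gamma}
\gamma=\frac{\pi^2}{4}\,C_d\,\kappa\,\|\theta\|_{h^{-1}}^2 .
\end{equation}
The rates in \cite{LTZ24} are expressed through a constant $C(\theta,d)$, equal to $\pi^2\|\theta\|_{h^{-1}}^2$ if $d=2$ and to $\frac25\pi^2C_d\|\theta\|_{h^{-1}}^2$ if $d\ge3$. In both cases
\begin{equation}\label{eq: compare}
\gamma\ge\tfrac12\,\kappa\,C(\theta,d).
\end{equation}

\subsection{Mixing by transport noise}

\begin{theorem}\label{thm: main}
Let $u$ be a solution of \eqref{STE} with $u_0\in L^2(\T^d)$. If $\beta>0$, $0<s\le1$ and $s<4\beta/d$, then for all $t\ge0$,
\begin{equation}\label{eq: main}
\E\|u(t)\|_{H^{-\beta}}^2\le\Big(\sum_{k\ne0}|2\pi k|^{-4\beta/s}\Big)^{s/2}e^{-s\gamma t}\,\|u_0\|_{L^2}^2 .
\end{equation}
In particular, with a constant $K$ depending only on $\beta$ and $d$:
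\begin{itemize}
\item[\rm(i)] for $0<\beta\le d/4$,
\[
\E\|u(t)\|_{H^{-\beta}}^2\le K\,e^{-2\kappa C(\theta,d)\frac{\beta(d-2\beta)}{d^2}t}\,\|u_0\|_{L^2}^2;
\]
\item[\rm(ii)] for $\beta>d/4$,
\[
\E\|u(t)\|_{H^{-\beta}}^2\le K\,e^{-\kappa C(\theta,d)\,t/2}\,\|u_0\|_{L^2}^2 .
\]
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{LTZ24}, where the fraction in (i) is reduced by an arbitrary $\epsilon>0$ and the rate in (ii) is half as large.

The idea is easiest to see for $d=2$ and a noise with the four wave vectors $(\pm1,0)$, $(0,\pm1)$. The inequality to be proved is then
\[
\sum_kf(k)^2\le8\sum_k\Big[k_2^2\big(f(k_1+1,k_2)-f(k)\big)^2+k_1^2\big(f(k_1,k_2+1)-f(k)\big)^2\Big]
\]
for finitely supported $f$ with $f(0)=0$. The horizontal line at height $k_2\ne0$ has $2|k_2|$ points in the cone $|k_1|\le|k_2|$, if the two end points count for one half each. At each of them, $f^2$ is at most half of its total variation along the line. The count $2|k_2|$ is twice the square root of the weight $k_2^2$, so the Cauchy--Schwarz inequality controls the mass of $f^2$ in this cone by the horizontal differences. Vertical lines take care of the complementary cone. The same count works for any two non-parallel wave vectors in any dimension. Its constant is good enough that only the $\ell^2$ norm of the spectrum has to be estimated. A truncation lets us do this for the given solution, without smoothing the data or the noise.

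Several ingredients come from earlier work. The equation for the spectrum is due to Galeati \cite{Gal20}, whose uniqueness proof also integrates the spectrum in time, as we do in Proposition \ref{prop: decay}. The reduction to a lattice Poincar\'e inequality, the averaging over pairs of wave vectors of equal length, and the final use of H\"older's inequality are taken from \cite{LTZ24}. Passing from an $\ell^1$ bound on differences to a quadratic one is the usual step in Cheeger's inequality, and it appears in the present context in \cite{Row25}. The splitting into two cones was suggested by the analysis of the Margulis--Gabber--Galil expanders, see \cite{GG81,Lee13}. We nevertheless prove everything that is used.

\subsection{A uniform rate and almost sure mixing}

The next two results are not needed for Theorem \ref{thm: main}, but follow quickly from its proof. The rate \eqref{def: gamma} tends to zero when the noise moves to high frequencies. This loss can be avoided.

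\begin{theorem}\label{thm: uniform}
Estimate \eqref{eq: main} remains true with $\kappa$ in place of $\gamma$. It is false with any number larger than $8\pi^2\kappa$ in place of $s\gamma$.
\end{theorem}

\begin{theorem}\label{thm: as}
Let $\gamma_*=\frac4{d+4}\max\{\gamma,\kappa\}$ and $0<\lambda<\gamma_*$. There is a random variable $K_\lambda$, with $\E K_\lambda^q<\infty$ for $0<q<\gamma_*/\lambda$, such that $\P$-a.s.
\[
\|u(t)\|_{H^{-1}}^2\le K_\lambda\,e^{-\lambda t}\,\|u_0\|_{L^2}^2\qquad\text{for all }t\ge0 .
\]
\end{theorem}

In \cite[Theorem 1.2]{LTZ24} such a bound is obtained under the extra assumption $\sum_l|l|^2\theta_l^2<\infty$. The threshold there is $\pi^2\kappa\|\theta\|_{h^{-1}}^2$ times $\frac14$, $\frac3{20}$ or $\frac{4(d-3)}{5d(d-1)}$, for $d=2$, $d=3$ or $d\ge4$. Ours has at least the factor $\frac d{(d-1)(d+4)}$, which is larger in each case.

The paper is arranged as follows. Section \ref{sec: prelim} fixes the setting, derives the equation for the spectrum and proves a lemma on lattice lines. Theorem \ref{thm: main} is proved in Section \ref{sec: mixing}, and the two complements in Section \ref{sec: complements}.

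\section{Preliminaries}\label{sec: prelim}

\subsection{Notation and functional setting}

We put $e_k(x)=e^{2\pi{\rm i}k\cdot x}$, $\<u,v\>=\int_{\T^d}u\bar v\,\d x$ and $\hat u_k=\<u,e_k\>$. Functions on $\T^d$ other than test functions have zero mean, and $\|u\|_{H^{-\beta}}^2=\sum_{k\ne0}|2\pi k|^{-2\beta}|\hat u_k|^2$. Unless indicated otherwise, $k$ runs over $\Z^d$ and $l$ over $\Z_0^d$. The norm of $\ell^p(\Z^d)$ is written $\|\cdot\|_p$.

Let $\Pi_l^\perp k=k-\frac{k\cdot l}{|l|^2}l$. An \emph{$l$-line} is a set of the form $k+\Z l$. The $l$-lines partition $\Z^d$, and $\Pi_l^\perp$ is constant on each of them. For finitely supported $f:\Z^d\to\R$, define
\[
\D_l(f)=\sum_k|\Pi_l^\perp k|^2\big(f(k+l)-f(k)\big)^2,\qquad
\D(f)=\sum_l\theta_l^2\,\D_l(f).
\]

\subsection{The noise}\label{subsec: noise}

For each $l$, let $\{a_{l,i}\}_{i=1}^{d-1}$ be an orthonormal basis of $l^\perp$, with $a_{-l,i}=a_{l,i}$, and set $\sigma_{l,i}=a_{l,i}e_l$. The complex Brownian motions satisfy $\overline{W^{l,i}}=W^{-l,i}$ and $[W^{l,i},W^{m,j}]_t=2t\,\delta_{l,-m}\delta_{i,j}$.

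The matrix $\sum_l\theta_l^2|l|^{-2}\,l\otimes l$ has trace one and is invariant under permutations and sign changes of the coordinates. It is therefore $1/d$ times the identity, which gives
\begin{equation}\label{eq: isotropy}
C_d\sum_l\theta_l^2\,|\Pi_l^\perp k|^2=|k|^2 .
\end{equation}

\subsection{The energy spectrum and an inequality along lines}

We use the same notion of solution as \cite{LTZ24}.

\begin{definition}
A solution of \eqref{STE} is a progressively measurable process with weakly continuous paths in $L^2(\T^d)$ such that, $\P$-a.s. for all $t\ge0$, one has $\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$ and, for each smooth $\phi$,
\[
\<u(t),\phi\>=\<u_0,\phi\>+\kappa\int_0^t\<u,\Delta\phi\>\,\d r-\sqrt{C_d\kappa}\sum_{l,i}\theta_l\int_0^t\<u,\sigma_{-l,i}\cdot\nabla\phi\>\,\d W_r^{l,i}.
\]
\end{definition}

The energy spectrum of $u$ is $Y_k(t)=\E|\hat u_k(t)|^2$. It satisfies
\begin{equation}\label{eq: mass}
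Y_k\ge0,\qquad Y_0=0,\qquad\|Y(t)\|_1\le\|u_0\|_{L^2}^2 .
\end{equation}
For bounded $f:\Z^d\to\R$, let
\[
Lf(k)=8\pi^2C_d\kappa\sum_l\theta_l^2\,|\Pi_l^\perp k|^2\big(f(k+l)-f(k)\big).
\]
The coefficient $\theta_l^2|\Pi_l^\perp k|^2$ is unchanged by $(k,l)\mapsto(k+l,-l)$. Hence, for finitely supported $f$,
\begin{equation}\label{eq: parts}
\sum_kf(k)\,Lf(k)=-4\pi^2C_d\kappa\,\D(f).
\end{equation}

\begin{proposition}[\cite{Gal20}]\label{prop: ODE}
For every $k$, one has $Y_k(t)=Y_k(0)+\int_0^t(LY(r))_k\,\d r$.
\end{proposition}

\begin{proof}
The choice $\phi=e_k$ gives
\begin{equation}\label{eq: mode}
\d\hat u_k=-4\pi^2\kappa|k|^2\hat u_k\,\d t+\d M_k,\qquad
\d M_k=2\pi{\rm i}\sqrt{C_d\kappa}\sum_{l,i}\theta_l(a_{l,i}\cdot k)\,\hat u_{k-l}\,\d W^{l,i}.
\end{equation}
Since $\sum_i(a_{l,i}\cdot k)^2=|\Pi_l^\perp k|^2$, we have
\begin{equation}\label{eq: bracket}
\d[M_k,\overline{M_k}]=8\pi^2C_d\kappa\sum_l\theta_l^2\,|\Pi_l^\perp k|^2|\hat u_{k-l}|^2\,\d t .
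\end{equation}
By It\^o's formula,
\[
\d|\hat u_k|^2=-8\pi^2\kappa|k|^2|\hat u_k|^2\,\d t+\d[M_k,\overline{M_k}]+2\,{\rm Re}\big(\overline{\hat u_k}\,\d M_k\big).
\]
All Fourier coefficients are bounded by $\|u_0\|_{L^2}$, so the last term is a true martingale. Take expectations, replace $l$ by $-l$, and use \eqref{eq: isotropy}.
\end{proof}

The following lemma is the discrete Agmon inequality, summed over parallel lines.

\begin{lemma}\label{lem: line}
Fix $l\in\Z_0^d$ and $A>0$. Suppose that $w:\Z^d\to[0,\infty)$ satisfies
\begin{equation}\label{eq: count}
\sum_{n\in\Z}w(k+nl)\le A\,|\Pi_l^\perp k|\qquad\text{for all }k\in\Z^d .
\end{equation}
Then $\sum_kw(k)f(k)^2\le A\,\|f\|_2\,\D_l(f)^{1/2}$ for every finitely supported $f$.
\end{lemma}

\begin{proof}
Along an $l$-line $\Lambda$, the function $f^2$ rises from zero to its maximum and returns to zero. Thus $2\max_\Lambda f^2\le\sum_{k\in\Lambda}|f(k+l)^2-f(k)^2|$, and \eqref{eq: count} yields
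\[
\sum_{k\in\Lambda}w(k)f(k)^2\le\frac A2\sum_{k\in\Lambda}|\Pi_l^\perp k|\,|f(k+l)-f(k)|\,|f(k+l)+f(k)| .
\]
Sum over $\Lambda$, then apply the Cauchy--Schwarz inequality and $\|f(\cdot+l)+f\|_2\le2\|f\|_2$.
\end{proof}

\section{Mixing in the average sense}\label{sec: mixing}

We prove the Poincar\'e inequality, deduce the decay of $\|Y(t)\|_2$, and conclude by interpolation.

\begin{proposition}\label{prop: Poincare}
If $f:\Z^d\to\R$ is finitely supported and $f(0)=0$, then
\[
\D(f)\ge\frac1{16}\,\|\theta\|_{h^{-1}}^2\,\|f\|_2^2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: two directions.} For $l\in\Z_0^d$, let
\[
N_l(k)=\max_{i,j}|k_il_j-k_jl_i| .
\]
This is a seminorm in $k$ which takes integer values on $\Z^d$ and vanishes exactly on $\R l$. In particular, it is constant on $l$-lines. Lagrange's identity $\sum_{i<j}(k_il_j-k_jl_i)^2=|l|^2|\Pi_l^\perp k|^2$ shows that $N_l(k)\le|l|\,|\Pi_l^\perp k|$.

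Let $l,m\in\Z_0^d$ be non-parallel and of equal length. Set $w(0)=0$ and
\[
w(k)=\tfrac12\mathbf 1_{\{N_m(k)<N_l(k)\}}+\tfrac12\mathbf 1_{\{N_m(k)\le N_l(k)\}},\qquad k\ne0 .
\]
We check \eqref{eq: count} with $A=2|l|$. Let $\Lambda$ be an $l$-line and let $a$ be the value of $N_l$ on it. If $a=0$, then $w=0$ on $\Lambda$, because $N_l$ and $N_m$ vanish together only at the origin. Suppose that $a\ge1$. If two points $k$ and $k+nl$ both satisfy $N_m\le R$, then $|n|\le N_m(nl)\le2R$. So at most $2R+1$ points of $\Lambda$ satisfy $N_m\le R$. Taking $R=a-1$ and $R=a$, we obtain
\[
\sum_\Lambda w\le\tfrac12(2a-1)+\tfrac12(2a+1)=2a\le2|l|\,|\Pi_l^\perp k|,\qquad k\in\Lambda .
\]

Exchanging $l$ and $m$ turns $w$ into $1-w$ on $\Z_0^d$. Two applications of Lemma \ref{lem: line} therefore give $\|f\|_2^2\le2|l|\,\|f\|_2\big(\D_l(f)^{1/2}+\D_m(f)^{1/2}\big)$, whence
\begin{equation}\label{eq: pair}
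\D_l(f)+\D_m(f)\ge\frac{\|f\|_2^2}{8|l|^2}.
\end{equation}

\textbf{Step 2: averaging.} Let $S=\{l\in\Z^d:|l|=\rho\}$ be nonempty, with $\rho>0$. Each $l\in S$ is non-parallel to exactly $\#S-2$ elements of $S$. This number is positive: if $l_i\ne0$ and $j\neq i$, replace $(l_i,l_j)$ by $(-l_j,l_i)$. Averaging \eqref{eq: pair} over all non-parallel pairs in $S$, we find
\[
\frac1{\#S}\sum_{l\in S}\D_l(f)\ge\frac{\|f\|_2^2}{16\rho^2}.
\]
As $\theta$ is constant on $S$, it remains to multiply by $\sum_{l\in S}\theta_l^2$ and to sum over $\rho$.
\end{proof}

In view of \eqref{def: gamma} and \eqref{eq: parts}, the proposition says that
\begin{equation}\label{eq: gap}
\sum_kf(k)\,Lf(k)\le-\gamma\|f\|_2^2 .
\end{equation}
We cannot take $f=Y(t)$ here, so we apply \eqref{eq: gap} to a truncated time average of $Y$.

\begin{proposition}\label{prop: decay}
For all $T\ge0$, one has $\|Y(T)\|_2\le e^{-\gamma T}\|u_0\|_{L^2}^2$.
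\end{proposition}

\begin{proof}
Fix $h,\epsilon>0$ and put
\[
Z_k(t)=\frac1h\int_t^{t+h}Y_k(r)\,\d r,\qquad f_k(t)=\big(Z_k(t)-\epsilon\big)_+ .
\]
By Proposition \ref{prop: ODE} and Fubini's theorem, each $Z_k$ is $C^1$ and $Z'=LZ$. For $t\le T$ we have $Z_k(t)\le\frac1h\int_0^{T+h}Y_k\,\d r$, which is summable in $k$ by \eqref{eq: mass}. Hence the functions $f(t)$, $t\le T$, are supported in one finite subset of $\Z_0^d$.

If $f_k>0$, then $Z_{k+l}-Z_k\le f_{k+l}-f_k$ for every $l$, so that $(LZ)_k\le(Lf)_k$. Therefore
\[
\frac12\frac{\d}{\d t}\|f\|_2^2=\sum_kf_k\,(LZ)_k\le\sum_kf_k\,(Lf)_k\le-\gamma\|f\|_2^2 .
\]
Since $\|f(0)\|_2\le\|Z(0)\|_1\le\|u_0\|_{L^2}^2$, we get $\|f(T)\|_2\le e^{-\gamma T}\|u_0\|_{L^2}^2$. Let $\epsilon,h\to0$, using the continuity of each $Y_k$ and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
H\"older's inequality with exponents $\frac2s,\frac2s,\frac1{1-s}$ gives
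\[
\E\|u(t)\|_{H^{-\beta}}^2=\sum_{k\ne0}|2\pi k|^{-2\beta}\,Y_k^s\,Y_k^{1-s}
\le\Big(\sum_{k\ne0}|2\pi k|^{-4\beta/s}\Big)^{s/2}\|Y(t)\|_2^s\,\|Y(t)\|_1^{1-s}.
\]
The series converges because $4\beta/s>d$. Now \eqref{eq: main} follows from Proposition \ref{prop: decay} and \eqref{eq: mass}. For (i) take $s=\frac{4\beta}d\big(1-\frac{2\beta}d\big)$, for (ii) take $s=1$, and recall \eqref{eq: compare}.
\end{proof}

\section{Two complements}\label{sec: complements}

\subsection{A rate independent of the coefficients}

Here we use Lemma \ref{lem: line} with a different weight.

\begin{proof}[Proof of Theorem \ref{thm: uniform}]
Let $w_l(k)=|\Pi_l^\perp k|^2/|k|^2$ for $k\ne0$, and $w_l(0)=0$. Consider an $l$-line on which $|\Pi_l^\perp k|=r$. If $r=0$, then $w_l$ vanishes on it. Otherwise
\[
w_l(k+nl)=\frac{r^2}{r^2+(x+n|l|)^2},\qquad x=\frac{k\cdot l}{|l|}.
\]
As a function of $n\in\R$, this first increases and then decreases. Its sum over $\Z$ is thus at most its integral $\pi r/|l|$ plus its largest value on $\Z$. That value is at most $r$, since $w_l(k)\le|\Pi_l^\perp k|/|k|$ and $|k|\ge1$. So \eqref{eq: count} holds with $A=1+\pi$.

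For $f$ as in Proposition \ref{prop: Poincare}, identity \eqref{eq: isotropy}, Lemma \ref{lem: line} and $\sum_l\theta_l^2=1$ give
\[
\|f\|_2^2=C_d\sum_l\theta_l^2\sum_kw_l(k)f(k)^2\le C_d(1+\pi)\,\|f\|_2\,\D(f)^{1/2}.
\]
Since $C_d(1+\pi)^2\le2(1+\pi)^2\le4\pi^2$, we conclude from \eqref{eq: parts} that \eqref{eq: gap} holds with $\kappa$ in place of $\gamma$. The same is then true of Proposition \ref{prop: decay} and of \eqref{eq: main}.

Finally, Proposition \ref{prop: ODE} and \eqref{eq: isotropy} imply $Y_k(t)\ge e^{-8\pi^2\kappa|k|^2t}Y_k(0)$. The choice $u_0=\cos2\pi x_1$ proves the second assertion.
\end{proof}

\subsection{Mixing in the almost sure sense}

\begin{proof}[Proof of Theorem \ref{thm: as}]
Normalize $\|u_0\|_{L^2}=1$ and put $\bar\gamma=\max\{\gamma,\kappa\}$, so that $\|Y(t)\|_2\le e^{-\bar\gamma t}$. Below, $C$ depends only on $d$ and $\kappa$. For an integer $n\ge0$ and $t\in[n,n+1]$, let $\tilde M(t)=M_k(t)-M_k(n)$ and $b=4\pi^2\kappa|k|^2$. Solving \eqref{eq: mode}, we have
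\[
\hat u_k(t)=e^{-b(t-n)}\hat u_k(n)+\tilde M(t)-\int_n^tb\,e^{-b(t-r)}\tilde M(r)\,\d r .
\]
Thus $|\hat u_k(t)|\le|\hat u_k(n)|+2\sup_{[n,n+1]}|\tilde M|$. By Doob's inequality and \eqref{eq: bracket},
\[
\E\sup_{[n,n+1]}|\hat u_k|^2\le2Y_k(n)+C|k|^2\int_n^{n+1}\sum_l\theta_l^2\,Y_{k-l}(r)\,\d r .
\]
For $R\ge1$, the sum of $Y(r)$ over any lattice ball of radius $R$ is at most $CR^{d/2}\|Y(r)\|_2$. The modes $|k|>R$ contribute at most $R^{-2}$ to $\|u\|_{H^{-1}}^2$. Hence $X_n=\sup_{[n,n+1]}\|u\|_{H^{-1}}^2$ satisfies
\[
\E X_n\le CR^{d/2}e^{-\bar\gamma n}+R^{-2}.
\]
With $R=e^{2\bar\gamma n/(d+4)}$ this becomes $\E X_n\le Ce^{-\gamma_*n}$.

Set $K_\lambda=\sup_ne^{\lambda(n+1)}X_n$. Since $X_n\le1$, for $1\le q<\gamma_*/\lambda$ we obtain
\[
\E K_\lambda^q\le\sum_{n\ge0}e^{q\lambda(n+1)}\,\E X_n<\infty .
\]
The moments of order $q<1$ are then finite as well.
\end{proof}

\end{document}
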